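\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem*{asAone}{A1}
\newtheorem*{asBone}{B1}
\newtheorem*{asAtwo}{A2}
\newtheorem*{asAthree}{A3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof Of Convergence Of The Unadjusted Langevin Algorithm For Discontinuous Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnston and Sabanis proved that the unadjusted Langevin algorithm has stepsize bias of order $1/2$ in every Wasserstein-$p$ distance when the potential is strongly convex and its gradient is Lipschitz away from finitely many compact hypersurfaces. We give a short and elementary proof of this theorem. Adding three subgradient inequalities bounds the squared error, path by path, by a telescoping sum, a martingale and a small drift term. The set of discontinuities plays no part, so the proof needs only linear growth of the gradient. Under that hypothesis it raises the known order for $p>2$ from $1/4$ to $1/2$.
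\end{abstract}

\section{Introduction}
Let $U:\R^d\to\R$ be a strongly convex potential, let $\beta>0$ and write $\sigma:=\sqrt{2/\beta}$. The probability measure $\pi_\beta\propto e^{-\beta U}$ is invariant for the overdamped Langevin SDE
\begin{equation}\label{eq:SDE}
dY_t=-\nabla U(Y_t)\,dt+\sigma\, dW_t,\qquad Y_0=\xi,
\end{equation}
where $W$ is a $d$-dimensional Wiener process independent of $\xi$. The Unadjusted Langevin Algorithm (ULA) samples approximately from $\pi_\beta$ by running the Euler scheme
\begin{equation}\label{eq:ULA}
x_{n+1}=x_n-\gamma\nabla U(x_n)+\sigma\sqrt{\gamma}\,z_{n+1},\qquad x_0=\xi,
\end{equation}
with stepsize $\gamma>0$ and independent standard Gaussian vectors $z_n$. For Lipschitz $\nabla U$, a Wasserstein bias of order $\gamma^{1/2}$ is classical, see \cite{Dal,DM}.

For discontinuous $\nabla U$, Johnston and Sabanis \cite[Theorem 1]{JS} obtained the same order in $W_p$ for every $p\geq1$, provided the discontinuities lie on compact $C^3$ hypersurfaces. Their proof builds on the approach of \cite{MGY} to scalar SDEs and estimates how often the scheme crosses these hypersurfaces. It uses local times of signed distance functions, a stopping argument, the Markov property and an induction over moments. Assuming only linear growth of $\nabla U$, they obtained order $1/4$ \cite[Theorem 2]{JS}, and this exponent also appears in \cite{Leh,JLMS,LMS} under weaker convexity hypotheses. For $p=2$, Fr\"uhwirth and Habring \cite{FH} reached order $1/2$ under linear growth by extending the energy--entropy method of Durmus, Majewski and Miasojedow \cite{DMM}. That method works with laws and relies on the geometry of $W_2$. For $p>2$ we know of no proof of order $1/2$ other than the one in \cite{JS}.

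Two ideas from the numerical analysis literature are close to ours. First, for deterministic gradient flows of convex functions, Nochetto, Savar\'e and Verdi \cite{NSV} control the error of the implicit Euler scheme by differences of the potential, which telescope. Their technique was applied to implicit schemes for SDEs in \cite{EKKL}, where it gives order $1/4$ for non-smooth potentials. Second, for smooth $U$, Pedrotti and Whalley \cite{PW} split the local error of ULA into a telescoping increment and a martingale increment by solving a Poisson equation.

In this paper we prove the theorem of \cite{JS} directly from convexity. As in \cite{JS}, we drive the diffusion and the scheme by the same noise. The new step is Proposition \ref{prop:step}. At a time $s$ within the $k$th step we apply the subgradient inequality along the chain
\[
x_k\;\to\;Y_s\;\to\;X_s\;\to\;x_{k+1},
\]
where $X$ is the interpolated scheme. The values $U(Y_s)$ and $U(X_s)$ cancel. What remains is the telescoping difference $U(x_{k+1})-U(x_k)$ and two terms in which a gradient is paired with a \emph{later} increment of $X$. Each of these two terms has size $\gamma^{1/2}$, and bounding them by their size would give only order $1/4$. But up to $O(\gamma)$ they are martingale increments, and summing them as such gives order $1/2$ in every $L^p$ at once. Apart from the well-posedness of \eqref{eq:SDE} and the invariance of $\pi_\beta$, which the statement of the theorem presupposes, the proof is self-contained and uses no stochastic calculus.

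\subsection{Assumptions}
We keep the hypotheses and labels of \cite{JS}. Either one of \textbf{A1} and \textbf{B1} will suffice.

\begin{asAone}
\textbf{(Piecewise Lipschitz Gradient)} There are finitely many disjoint open sets $\Phi_i$ whose closures cover $\R^d$, and whose boundaries lie in a finite union of compact, connected, orientable $C^3$ hypersurfaces, each bounding a bounded region. For some $L>0$, the gradient $\nabla U$ exists and is $L$-Lipschitz on each $\Phi_i$.
\end{asAone}

\begin{asBone}
\textbf{(Linear Growth)} There are $m,L>0$ such that $|\nabla U(x)|\leq m+L|x|$ for almost every $x$.
\end{asBone}

\begin{asAtwo}
\textbf{(Strong Convexity)} For some $\mu>0$, the function $U-\frac{\mu}{2}|\cdot|^2$ is convex.
\end{asAtwo}

\begin{asAthree}
\textbf{(Initial Condition)} $U$ is almost surely differentiable at $\xi$, and $E|\xi|^p<\infty$ for all $p>0$.
\end{asAthree}

In \cite{JS} the strong convexity assumption is displayed in the form $\ip{\nabla U(x)-\nabla U(y)}{x-y}\geq\mu|x-y|^2$. For locally Lipschitz $U$ the two forms are equivalent, as one sees by mollifying $U$.

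\subsection{Well-Posedness and Set-Up}\label{sec:setup}
Let $b(x)$ be the subgradient of $U$ at $x$ of least norm. The map $b$ is Borel, and it equals $\nabla U$ wherever $U$ is differentiable, hence almost everywhere. By \textbf{A2},
\begin{equation}\label{eq:convex}
U(y)-U(x)\geq\ip{b(x)}{y-x}+\frac{\mu}{2}|y-x|^2,\qquad x,y\in\R^d,
\end{equation}
and the same holds with any other subgradient in place of $b(x)$. Adding \eqref{eq:convex} to its copy with $x$ and $y$ exchanged gives
\begin{equation}\label{eq:monotone}
\ip{b(x)-b(y)}{x-y}\geq\mu|x-y|^2.
\end{equation}

Under \textbf{A1}, comparing $x\in\Phi_i$ with one fixed point of $\Phi_i$ gives $|\nabla U(x)|\leq m+L|x|$ on $\bigcup_i\Phi_i$, with the same $L$ and some $m>0$. This is our only use of \textbf{A1}. So under either \textbf{A1} or \textbf{B1} the growth bound holds on a dense set. It extends to every subgradient $g$ at every point $x$. Indeed, by monotonicity $\ip{g}{y-x}\leq(m+L|y|)|y-x|$ for $y$ in the dense set, hence for all $y$, and one takes $y=x+tg$ with $t\downarrow0$. In particular
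\begin{equation}\label{eq:growth}
|b(x)|\leq m+L|x|,\qquad x\in\R^d.
\end{equation}

From now on we translate coordinates and add a constant to $U$ so that $\min U=U(0)=0$. This shifts $\xi$ and changes $m$, but not $L$ or $\mu$. Then
\begin{equation}\label{eq:U}
\frac{\mu}{2}|x|^2\leq U(x)\leq m|x|+\frac{L}{2}|x|^2,\qquad U(x)\leq\frac{|b(x)|^2}{2\mu}.
\end{equation}
The first inequality is \eqref{eq:convex} for the subgradient $0$ at the origin. The second follows by integrating \eqref{eq:growth} along $[0,x]$, and the third is \eqref{eq:convex} with $y=0$ together with Young's inequality. Letting $|x|\to\infty$ in \eqref{eq:U} shows that $\mu\leq L$.

We use the following standard fact about the diffusion. If $U$ is strongly convex and its subgradients grow at most linearly, then \eqref{eq:SDE}, with drift $-b$, has a unique strong solution for every square integrable initial condition independent of $W$. This solution does not depend on the choice of subgradient, and $\pi_\beta$ is its invariant measure. See \cite{Zhang} for existence and uniqueness, and \cite[Section 4]{FH} or \cite{JLMS} for the whole statement.

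Let $(\F_t)_{t\geq 0}$ be the filtration generated by $W$ and the initial conditions. Put $t_k:=k\gamma$, take $z_{k+1}=(W_{t_{k+1}}-W_{t_k})/\sqrt\gamma$, and interpolate the scheme by $X_0:=\xi$ and
\begin{equation}\label{eq:interp}
X_s:=X_{t_k}-(s-t_k)\,b(X_{t_k})+\sigma(W_s-W_{t_k}),\qquad s\in[t_k,t_{k+1}].
\end{equation}
Since $X_{t_k}$ has a density for $k\geq1$, \textbf{A3} gives $b(X_{t_k})=\nabla U(X_{t_k})$ almost surely for all $k\geq 0$. Thus \eqref{eq:ULA} is well defined and $X_{t_k}=x_k$. We write $\|Z\|_p:=(E|Z|^p)^{1/p}$.

\subsection{Main Theorems}

\begin{thm}\label{th:W}
Let \textbf{A2}, \textbf{A3} and one of \textbf{A1}, \textbf{B1} hold. Let $p\geq1$ and $\beta>0$. There is a constant $c>0$ such that for all $\gamma\in(0,\frac{1}{2L}]$ and all $n\geq0$
\[
W_p(\pi_\beta,\mathcal{L}(x_n))\leq W_p(\mathcal{L}(\xi),\pi_\beta)\,e^{-\mu\gamma n}+c\,\gamma^{1/2}.
\]
\end{thm}

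We deduce this from a bound on the strong error that is uniform in time. Its constant is expressed through
\begin{equation}\label{eq:K}
R_p^2:=\max\Big\{\|\xi\|_p^2,\ \frac1\mu\Big(\frac{m^2}{L}+\sigma^2p(d+p)\Big)\Big\},\qquad K_p:=m+LR_p.
\end{equation}

\begin{thm}\label{th:strong}
Under the same assumptions, for all $p\geq4$ and $\gamma\in(0,\frac1{2L}]$,
\[
\sup_{t\geq0}\|Y_t-X_t\|_p\leq\Big(\frac{3K_p}{\sqrt\mu}+p\sigma\Big)\gamma^{1/2}.
\]
\end{thm}

\begin{rem}
The stepsizes allowed in \cite{JS} satisfy $\gamma<\frac{\mu}{2L^2}$, and $\frac{\mu}{2L^2}\leq\frac1{2L}$ because $\mu\leq L$. So Theorem \ref{th:W} contains \cite[Theorem 1]{JS}, and it improves the exponent in \cite[Theorem 2]{JS} from $1/4$ to $1/2$. We do not claim that $1/2$ is optimal.
\end{rem}

\begin{rem}
The constant in Theorem \ref{th:strong} stays bounded as $\beta\to\infty$, whereas the one obtained from local times diverges \cite[Remark 3]{JS}. For fixed $p,\beta,\mu,L$ it is $O(\sqrt d)$ whenever $m$ and $\|\xi\|_p$ are.
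\end{rem}

\section{Preliminary Bounds}
Our one probabilistic tool is the $2$-smoothness of $L^q$, see \cite{Pin,Rio}. We include the usual proof.

\begin{lemma}\label{lem:smooth}
Let $q\geq2$, and let $Z,G$ be random vectors in $L^q$ with $E[G\,|\,Z]=0$. Then
\[
\|Z+G\|_q^2\leq\|Z\|_q^2+(q-1)\|G\|_q^2.
\]
\end{lemma}
\begin{proof}
We may assume $\|Z\|_q>0$. The function $\psi(t):=E|Z+tG|^q$ is $C^2$ on $\R$. By the conditional Jensen inequality $\psi\geq\psi(0)>0$, so $\psi'(0)=0$. The Hessian of $|x|^q$ is at most $q(q-1)|x|^{q-2}I$, so H\"older's inequality gives $\psi''\leq q(q-1)\psi^{1-2/q}\|G\|_q^2$. As $u\mapsto u^{2/q}$ is concave,
\[
(\psi^{2/q})''\leq\tfrac2q\,\psi^{2/q-1}\psi''\leq2(q-1)\|G\|_q^2.
\]
Integrate twice over $[0,1]$.
\end{proof}

We also recall that a standard Gaussian vector $z$ in $\R^d$ satisfies
\begin{equation}\label{eq:gauss}
\|z\|_q^2\leq d+q-2,\qquad q\geq2,
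\end{equation}
because $E|z|^q=(d+q-2)E|z|^{q-2}\leq(d+q-2)\|z\|_q^{q-2}$.

\begin{lemma}\label{lem:moments}
Under the assumptions of Theorem \ref{th:W}, $\sup_{t\geq0}\|b(X_t)\|_p\leq K_p$ for all $p\geq2$ and $\gamma\in(0,\frac1{2L}]$.
\end{lemma}
\begin{proof}
Let $r\in[0,\gamma]$, $x\in\R^d$ and $v:=b(x)$. By \eqref{eq:convex} with $y=rv$, and then \eqref{eq:U},
\[
\ip{v}{x}\geq r|v|^2+U(x)-U(rv)\geq r|v|^2+\frac\mu2|x|^2-mr|v|-\frac L2r^2|v|^2.
\]
Expanding the square and using $Lr\leq\frac12$, we get
\[
|x-rv|^2\leq(1-\mu r)|x|^2+r^2\big(2m|v|-\tfrac12|v|^2\big)\leq(1-\mu r)|x|^2+2m^2r^2\leq(1-\mu r)|x|^2+\frac{m^2}{L}r.
\]
Now apply Lemma \ref{lem:smooth} to \eqref{eq:interp}. By Minkowski's inequality in $L^{p/2}$, \eqref{eq:gauss} and \eqref{eq:K},
\[
\|X_{t_k+r}\|_p^2\leq\|x_k-rb(x_k)\|_p^2+\sigma^2p(d+p)r\leq(1-\mu r)\|x_k\|_p^2+\mu rR_p^2.
\]
Since $\|x_0\|_p\leq R_p$, induction on $k$ gives $\|X_t\|_p\leq R_p$ for all $t$. The claim follows from \eqref{eq:growth}.
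\end{proof}

\section{A Pathwise Bound}
Let $\Delta_t:=Y_t-X_t$. The noise cancels, so $\Delta$ is locally Lipschitz in time, $\Delta_0=0$, and
\begin{equation}\label{eq:chain}
\frac{d}{ds}|\Delta_s|^2=2\ip{b(x_k)-b(Y_s)}{\Delta_s}\qquad\text{for almost every } s\in[t_k,t_{k+1}].
\end{equation}
The next proposition says that, once corrected by the potential, the squared error contracts at each step up to a drift term $D_k$ and a martingale increment $M_k$. These are
\begin{align*}
D_k&:=\int_{t_k}^{t_{k+1}}\Big((s-t_k)\,|b(x_k)|^2+(t_{k+1}-s)\ip{b(X_s)}{b(x_k)}\Big)ds,\\
M_k&:=\int_{t_k}^{t_{k+1}}\Big(\ip{b(x_k)}{W_s-W_{t_k}}+\ip{b(X_s)}{W_{t_{k+1}}-W_s}\Big)ds.
\end{align*}

\begin{prop}\label{prop:step}
Let $\rho:=e^{-\mu\gamma}$ and $V_k:=|\Delta_{t_k}|^2-2\gamma U(x_k)$. Under the assumptions of Theorem \ref{th:W}, almost surely
\[
V_{k+1}\leq\rho V_k+2D_k-2\sigma M_k,\qquad k\geq0.
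\]
\end{prop}
\begin{proof}
Let $s\in[t_k,t_{k+1}]$. Three applications of \eqref{eq:convex} give
\begin{align*}
U(Y_s)-U(x_k)&\geq\ip{b(x_k)}{\Delta_s}+\ip{b(x_k)}{X_s-x_k},\\
U(X_s)-U(Y_s)&\geq-\ip{b(Y_s)}{\Delta_s}+\tfrac\mu2|\Delta_s|^2,\\
U(x_{k+1})-U(X_s)&\geq\ip{b(X_s)}{x_{k+1}-X_s}.
\end{align*}
Adding them and using \eqref{eq:chain}, we obtain $\frac{d}{ds}|\Delta_s|^2+\mu|\Delta_s|^2\leq2H_s$ for almost every $s$, where
\[
H_s:=U(x_{k+1})-U(x_k)-\ip{b(x_k)}{X_s-x_k}-\ip{b(X_s)}{x_{k+1}-X_s}.
\]
Moreover $H_s\geq0$, by \eqref{eq:convex} for the pairs $(x_k,X_s)$ and $(X_s,x_{k+1})$. Multiplying by $e^{-\mu(t_{k+1}-s)}\leq1$ and integrating therefore yields
\[
|\Delta_{t_{k+1}}|^2\leq\rho|\Delta_{t_k}|^2+2\int_{t_k}^{t_{k+1}}H_s\,ds.
\]
By \eqref{eq:interp}, the two increments in $H_s$ are
\[
X_s-x_k=-(s-t_k)b(x_k)+\sigma(W_s-W_{t_k}),\qquad x_{k+1}-X_s=-(t_{k+1}-s)b(x_k)+\sigma(W_{t_{k+1}}-W_s).
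\]
Hence $\int_{t_k}^{t_{k+1}}H_s\,ds=\gamma\big(U(x_{k+1})-U(x_k)\big)+D_k-\sigma M_k$, and so
\[
V_{k+1}\leq\rho|\Delta_{t_k}|^2-2\gamma U(x_k)+2D_k-2\sigma M_k.
\]
Since $U\geq0$ and $\rho\leq1$, the first two terms on the right add up to at most $\rho V_k$.
\end{proof}

\section{Proofs of Theorems \ref{th:W} and \ref{th:strong}}

\begin{proof}[Proof of Theorem \ref{th:strong}]
Write $q:=p/2\geq2$ and $K:=K_p$. As $\mu\gamma\leq\frac12$, we have $1-\rho\geq\mu\gamma/2$ and $1-\rho^2\geq\mu\gamma$. Iterating Proposition \ref{prop:step} from $V_0\leq0$ gives
\begin{equation}\label{eq:sum}
|\Delta_{t_n}|^2\leq2\gamma U(x_n)+2\sum_{k<n}\rho^{n-1-k}D_k-2\sigma S_n,\qquad S_n:=\sum_{k<n}\rho^{n-1-k}M_k.
\end{equation}
We bound the three terms in $L^q$. By Lemma \ref{lem:moments}, \eqref{eq:U} and the Cauchy--Schwarz inequality,
\[
\|U(x_n)\|_q\leq\frac{K^2}{2\mu},\qquad\|D_k\|_q\leq K^2\gamma^2.
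\]
So the first two terms of \eqref{eq:sum} have norms at most $K^2\gamma/\mu$ and $4K^2\gamma/\mu$.

Each of the two summands in the integrand of $M_k$ has the form $\ip{b(X_u)}{W_v-W_u}$ with $t_k\leq u\leq v\leq t_{k+1}$. Given $\F_u$, this is a centred scalar Gaussian of variance at most $\gamma|b(X_u)|^2$. By Fubini's theorem, Minkowski's inequality and \eqref{eq:gauss} in dimension one,
\[
E[M_k\,|\,\F_{t_k}]=0,\qquad\|M_k\|_q\leq2\sqrt{q-1}\,K\gamma^{3/2}.
\]
Now $S_{n+1}=\rho S_n+M_n$ and $S_n$ is $\F_{t_n}$-measurable, so Lemma \ref{lem:smooth} gives $\|S_{n+1}\|_q^2\leq\rho^2\|S_n\|_q^2+p^2K^2\gamma^3$. As $S_0=0$, it follows that $\|S_n\|_q^2\leq p^2K^2\gamma^2/\mu$. Substituting into \eqref{eq:sum},
\begin{equation}\label{eq:grid}
\|\Delta_{t_n}\|_p^2=\big\||\Delta_{t_n}|^2\big\|_q\leq\Big(\frac{5K^2}{\mu}+\frac{2p\sigma K}{\sqrt\mu}\Big)\gamma.
\end{equation}

This proves the bound at grid points, which is all that Theorem \ref{th:W} needs. For almost every $s\in[t_n,t_{n+1}]$, \eqref{eq:chain} and \eqref{eq:monotone} give
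\[
\frac{d}{ds}|\Delta_s|^2\leq2|b(x_n)-b(X_s)|\,|\Delta_s|-2\mu|\Delta_s|^2\leq\frac{|b(x_n)-b(X_s)|^2}{2\mu}.
\]
So passing to an intermediate time adds at most $2K^2\gamma/\mu$ to \eqref{eq:grid}, and the total is at most $(3K/\sqrt\mu+p\sigma)^2\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:W}]
Choose $\tilde\xi\sim\pi_\beta$ so that $(\xi,\tilde\xi)$ is an optimal coupling for $W_p$ and is independent of $W$. Let $\tilde Y$ solve \eqref{eq:SDE} from $\tilde\xi$ with the same noise, so that $\tilde Y_t\sim\pi_\beta$ for all $t$. By \eqref{eq:monotone} we have $\frac{d}{dt}|\tilde Y_t-Y_t|^2\leq-2\mu|\tilde Y_t-Y_t|^2$, and thus $|\tilde Y_t-Y_t|\leq e^{-\mu t}|\tilde\xi-\xi|$. Therefore
\[
W_p(\pi_\beta,\mathcal{L}(x_n))\leq\|\tilde Y_{t_n}-Y_{t_n}\|_p+\|Y_{t_n}-X_{t_n}\|_p\leq W_p(\mathcal{L}(\xi),\pi_\beta)\,e^{-\mu\gamma n}+\|\Delta_{t_n}\|_{\max\{p,4\}},
\]
and Theorem \ref{th:strong} bounds the last term by $c\gamma^{1/2}$.
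\end{proof}

\section{Examples}
Suppose $U=F+G$, where $F$ is $\mu$-strongly convex with $L$-Lipschitz gradient, and $G$ is convex and Lipschitz. Then \textbf{A2} and \textbf{B1} hold with these values of $\mu$ and $L$. So for $\xi$ satisfying \textbf{A3}, Theorem \ref{th:W} gives order $1/2$ in every $W_p$ for $\gamma\leq\frac1{2L}$. We mention two cases that \textbf{A1} excludes when $d\geq2$.

\subsection{Laplacian likelihood}
A Gaussian prior and observations $y_1,\dots,y_k\in\R^d$ with a Laplacian likelihood lead to a quadratic $F$ and to $G(\theta)=a\sum_{i}|\theta-y_i|$ with $a>0$. Here $\nabla U$ is not piecewise Lipschitz near the points $y_i$, and \cite[Section 5.2]{JS} obtains only order $1/4$.

\subsection{Sparsity priors}
Take $F(\theta)=\frac12|A\theta-y|^2+\frac\mu2|\theta|^2$ and $G(\theta)=a|B\theta|_1$ for matrices $A$ and $B$, as in $\ell^1$ or anisotropic total variation regularisation. The gradient now jumps across hyperplanes, which are not compact. Theorem \ref{th:W} applies with $L=\|A\|^2+\mu$.

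\end{document}
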